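\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\hat{\mathbb{C}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\nrm}[1]{\lVert #1\rVert_\infty}
\newcommand{\im}{\operatorname{Im}}

\title{Computing Teichm\"uller Maps: A Short Proof of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conformal map between two polygons rarely matches their vertices. Among the maps that do match them, the one with the least angle distortion is the Teichm\"uller map. Goswami, Gu, Pingali and Telang showed, for polygons and more generally for punctured spheres, that an explicit iteration converges to this map and comes within $\epsilon$ of its dilatation in $O(1/\epsilon^4)$ steps.

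We give a short proof of their theorem. We change the step so that its effect on the Beltrami coefficient is, in modulus, an exact convex combination. The punctures drift only to second order, by the Schwarz lemma, and a sum of tent functions puts them back. A telescoping sum finishes the proof. The argument also lowers the number of steps to $O(1/\epsilon)$.
\end{abstract}

\section{Introduction}

The Riemann mapping theorem provides a conformal map between the interiors of any two simple $n$-gons, but it lets us prescribe the images of only three vertices. To match all $n$ of them one must in general distort angles. The distortion of a map $f$ is measured by its Beltrami coefficient $\mu_f=f_{\bar z}/f_z$, and Teichm\"uller's theorem says that exactly one vertex-preserving map minimizes $\nrm{\mu_f}$. For two rectangles it is affine. For general polygons it has to be approximated.

Goswami, Gu, Pingali and Telang \cite{GGPT} gave an iteration that does this at a proven rate. Given the current coefficient $\mu$, they solve a convex problem to obtain a coefficient $\nu$ of no larger norm. They deform the domain by the solution of the Beltrami equation for $t(\mu-\nu)$, and then return the marked points to their places along the flow of a vector field. We keep this plan, and make three changes that remove most of the analysis.

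\begin{enumerate}
\item We deform by $t(\mu-\nu)/(1+t\bar\mu(\mu-\nu))$. The composition formula then produces a convex combination of $\mu$ and $\nu$, with no error term. This replaces the division of the surface into two regions, the expansions on each, and the five conditions on the step size in \cite{GGPT}.
\item We return the marked points by a Lipschitz perturbation of the identity, and use only that maximal dilatations are submultiplicative. No flow is needed, so neither are the Gronwall estimates for its derivatives up to third order.
\item We measure progress by the square of the maximal dilatation. Its decrease in one step bounds the square of the current error, so the rate follows by summation.
\end{enumerate}

\paragraph{Related work}
The closest work is \cite{GGPT}; our comparisons refer to its arXiv version, and we know of no later simplification. Other iterations were proposed by Weber, Myles and Zorin \cite{WMZ} and analyzed by Lui, Gu and Yau \cite{LGY}, whose convergence theorem gives no rate.

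Several of the ideas we use are older. Lowering the dilatation by a trivial deformation in the direction $\mu-\nu$ is the classical proof of the Hamilton--Krushkal condition \cite{Gar,GL}. Lemma~\ref{lem:gap} is a form of one half of Gardiner's principle of Teichm\"uller contraction \cite{Gar93} (see also Earle \cite{Earle}). That principle is quoted in \cite{GGPT}; we include the short standard deduction from the Reich--Strebel inequality. M\"obius images of straight lines of Beltrami coefficients are a familiar device (see, e.g., \cite[\S4]{HS}). Moving toward the solution of a linearized problem, by a step proportional to the gap, is the method of Frank and Wolfe \cite{FW}. The appendix is the classical Ahlfors--Weill construction of trivial deformations, with the constants recorded. Our contribution is the choice of step and the resulting proof and rate.

\section{Problem statements and results}

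\subsection{Problem statements}

For a quasiconformal homeomorphism (q.c.h.) $f$ of $\Chat$, write
\[
k(f)=\nrm{\mu_f},\qquad K(f)=\frac{1+k(f)}{1-k(f)} .
\]
We call $f$ \emph{normalized} if it fixes $0$, $1$ and $\infty$. Fix distinct punctures $z_1,\dots,z_n$, the last three being $0,1,\infty$, and put $R=\Chat\setminus\{z_1,\dots,z_n\}$.

\begin{problem}[Punctured sphere problem]
Let $h$ be a normalized q.c.h.\ and let $w_j=h(z_j)$. Call a q.c.h.\ $f$ \emph{admissible} if $f(z_j)=w_j$ for all $j$ and $f$ is isotopic to $h$ relative to the punctures. Find the admissible map that minimizes $k(f)$.
\end{problem}

By Teichm\"uller's theorem \cite{Gar} there is exactly one minimizer $f_*$. Put $k_*=k(f_*)$ and $K_*=K(f_*)$. The problem for polygons is the case of real punctures: map both polygons conformally to the upper half-plane and reflect \cite{GGPT}.

\subsection{Our results}

Let $A(R)$ be the space of integrable holomorphic functions (quadratic differentials) on $R$. It has the basis
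\begin{equation}\label{eq:basis}
\phi_j(\zeta)=\frac{1}{\zeta(\zeta-1)(\zeta-z_j)},\qquad 1\le j\le n-3 .
\end{equation}
For $\mu\in L^\infty(\C)$, let $\PP(\mu)$ be the solution $\nu$ of the convex problem
\[
\text{minimize }\nrm{\nu}\quad\text{subject to}\quad \int_R\nu\phi_j=\int_R\mu\phi_j\quad(1\le j\le n-3).
\]
It is called the \emph{infinitesimally extremal} coefficient for $\mu$. All integrals are with respect to area.

\begin{theorem}[Limiting procedure]\label{thm:limit}
There is a sequence of q.c.h.\ $f_i$, with Beltrami coefficients $\mu_i$ and norms $k_i=\nrm{\mu_i}$, that has the following properties.
\begin{enumerate}
\item $f_1=h$.
\item Every $f_i$ is admissible.
\item $\mu_{i+1}$ is given explicitly by $\mu_i$ and the solutions of at most two differential equations. For the given punctures, these equations depend only on $\mu_i$ and $\PP(\mu_i)$.
\item $k_i$ decreases to $k_*$, and $f_i\to f_*$ uniformly in the spherical metric.
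\end{enumerate}
\end{theorem}

\begin{theorem}[Fast approximation]\label{thm:rate}
There is a constant $C$, independent of $h$, such that for every $\epsilon>0$ this sequence satisfies $k_i-k_*<\epsilon$ whenever
\[
i\ \ge\ C\min\left\{\frac{1}{\epsilon^{2}(1-k_1)^{2}},\ \frac{1}{\epsilon\,(1-k_1)^{3}}\right\}.
\]
\end{theorem}

The main result of \cite{GGPT} is this pair of statements, with the threshold $C/(\epsilon^4(1-k_1)^2)$ for small $\epsilon$. The first term of the minimum gives that bound for all $\epsilon\le1$.

Our basic step solves just one differential equation. Its constant $C$ depends on the punctures $z_j$, as do the cut-off functions that enter the constant of \cite{GGPT}. A variant that solves two equations has the absolute constant $C=800$.

\medskip\noindent\textbf{Structure of the paper:} Section~\ref{sec:prelim} lists the classical facts we use, Section~\ref{sec:proof} proves both theorems, and Section~\ref{sec:disc} has closing remarks. The appendix is needed only to make $C$ absolute.

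\section{Preliminaries}\label{sec:prelim}

The first three facts can be found in \cite{Ahl,LV}.

\paragraph{Composition.} We have $K(f\circ g)\le K(f)K(g)$ and, almost everywhere,
\begin{equation}\label{eq:comp}
|\mu_{f\circ g^{-1}}|\circ g=\left|\frac{\mu_f-\mu_g}{1-\overline{\mu_f}\,\mu_g}\right|,
\qquad
\mu_{f\circ g}=\frac{g_{\bar z}+(\mu_f\circ g)\,\overline{g_z}}{g_z+(\mu_f\circ g)\,\overline{g_{\bar z}}}.
\end{equation}

\paragraph{Compactness.} For each $c<1$, the normalized q.c.h.\ with $k(f)\le c$ form a compact set under uniform convergence on $\Chat$.

\paragraph{Mapping theorem (Ahlfors--Bers).} Each $\sigma$ in the open unit ball of $L^\infty(\C)$ is the Beltrami coefficient of a unique normalized q.c.h.\ $f^\sigma$. Let $t\mapsto\sigma_t$ map a disk about $0$ holomorphically into this ball, with $\sigma_t=t\alpha+O(t^2)$. Then $f^{\sigma_t}(z)$ is continuous in $(t,z)$. For $z\in\C$ it is holomorphic in $t$, and
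\begin{equation}\label{eq:var}
\frac{d}{dt}\Big|_{t=0}f^{\sigma_t}(z)=-\frac{z(z-1)}{\pi}\int_\C\frac{\alpha(\zeta)}{\zeta(\zeta-1)(\zeta-z)} .
\end{equation}

\paragraph{Reich--Strebel inequality} (\cite{RS}, \cite[Chapter 6]{Gar}). If $\mu$ is the Beltrami coefficient of an admissible map, and $\phi\in A(R)$ has $\int_R|\phi|=1$, then
\begin{equation}\label{eq:RS}
\frac1{K_*}\le\int_R\frac{\bigl|1-\mu\phi/|\phi|\bigr|^2}{1-|\mu|^2}\,|\phi| .
\end{equation}
This is the length--area inequality that shows Teichm\"uller maps to be extremal.

\paragraph{The operator $\PP$.} Let $b\le\nrm\mu$ be the norm of the functional $\phi\mapsto\int_R\mu\phi$ on $A(R)\subset L^1(R)$. By the Hahn--Banach theorem, the minimum in the definition of $\PP(\mu)$ is attained and equals $b$. If $b>0$, then since $A(R)$ has finite dimension there is a $\phi\in A(R)$ with
\begin{equation}\label{eq:dual}
\int_R|\phi|=1,\qquad \int_R\mu\phi=b .
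\end{equation}
Any minimizer $\nu$ has $\int_R\nu\phi=\nrm\nu$, which forces $\nu=b\,\bar\phi/|\phi|$. So $\PP(\mu)$ is well defined.

\section{Proofs of Theorems \ref{thm:limit} and \ref{thm:rate}}\label{sec:proof}

Let $f$ be admissible. Throughout we write
\[
\mu=\mu_f,\quad k=k(f),\quad K=K(f),\quad \nu=\PP(\mu),\quad \alpha=\mu-\nu,\quad \delta=k-\nrm{\nu}.
\]
Thus $0\le\delta<1$, $\nrm\alpha<2$, and $\int_R\alpha\phi=0$ for all $\phi\in A(R)$. For complex $t$ with $|t|<1/4$, define
\begin{equation}\label{eq:sigma}
\sigma_t=\frac{t\alpha}{1+t\bar\mu\alpha},\qquad F_t=f^{\sigma_t}.
\end{equation}
The curve $\sigma_t=t\alpha+O(t^2)$ is holomorphic, and $\nrm{\sigma_t}\le 2|t|/(1-2|t|)<1$. The following lemma is the reason for choosing it.

\begin{lemma}[Descent]\label{lem:descent}
For $0\le t<1/4$ we have $K(f\circ F_t^{-1})\le K/(1+2t\delta)$.
\end{lemma}

\begin{proof}
Put $s=t(1-|\mu|^2)$, so that $t(1-k^2)\le s\le1$. Since $1-\bar\mu\sigma_t=1/(1+t\bar\mu\alpha)$,
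\[
\frac{\mu-\sigma_t}{1-\bar\mu\sigma_t}=\mu(1+t\bar\mu\alpha)-t\alpha=(1-s)\mu+s\nu .
\]
The right side has modulus at most $k-s\delta$. By \eqref{eq:comp}, $k(f\circ F_t^{-1})\le k-t(1-k^2)\delta$. Hence
\[
K(f\circ F_t^{-1})\le K\,\frac{1-t(1-k)\delta}{1+t(1+k)\delta}\le\frac{K}{1+2t\delta}.
\]
The last step adds $t(1-k)\delta$ to the numerator and denominator of a fraction that is at most $1$.
\end{proof}

\subsection{Summary of the construction}

The map $f\circ F_t^{-1}$ need not be admissible, because $F_t$ moves the punctures. We show in Section~\ref{sec:repair} that this can be repaired at a cost of second order.

\begin{lemma}[Repair]\label{lem:repair}
There is a constant $M\ge6$, depending only on $R$, with the following property. For $0\le t\le1/M$ one can construct from $\sigma_t$ a q.c.h.\ $g_t$, isotopic to the identity relative to the punctures, such that
\[
K(F_t\circ g_t)\le1+Mt^2 .
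\]
\end{lemma}

Start with $f_1=h$. Given $f=f_i$, one step is as follows.
\begin{enumerate}
\item Compute $\nu=\PP(\mu)$ and $\delta=\nrm\mu-\nrm\nu$.
\item Put $t=\delta/M$ and construct $g_t$.
\item Put $f_{i+1}=f_i\circ g_t$.
\end{enumerate}

\subsection{From the construction to the theorems}

First, $\delta$ is small only when $f$ is nearly extremal.

\begin{lemma}[Gap]\label{lem:gap}
$k-k_*\le K\delta$.
\end{lemma}

\begin{proof}
If $\nu=0$ then $\delta=k$ and the claim is clear. Otherwise take $\phi$ as in \eqref{eq:dual}, where $b=k-\delta$. Expanding the square in \eqref{eq:RS} and using $|\mu|\le k$ gives
\[
\frac1{K_*}\le\frac{1+k^2-2(k-\delta)}{1-k^2}=\frac1K+\frac{2\delta}{1-k^2}.
\]
Since $\dfrac1{K_*}-\dfrac1K=\dfrac{2(k-k_*)}{(1+k)(1+k_*)}$, we obtain $k-k_*\le\dfrac{1+k_*}{1-k}\,\delta\le K\delta$.
\end{proof}

Write $K_i=K(f_i)$ and $y_i=k_i-k_*$. Every $f_i$ is admissible by Lemma~\ref{lem:repair}, so $y_i\ge0$.

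\begin{lemma}[Decrease in one step]\label{lem:step}
$K_i^2-K_{i+1}^2\ge y_i^2/M$.
\end{lemma}

\begin{proof}
Put $x=\delta^2/M\le1/6$, so that $t\delta=Mt^2=x$. Since $f_{i+1}=(f_i\circ F_t^{-1})\circ(F_t\circ g_t)$, Lemmas \ref{lem:descent} and~\ref{lem:repair} give
\[
K_{i+1}^2\le K_i^2\left(\frac{1+x}{1+2x}\right)^2\le K_i^2(1-x).
\]
The second inequality holds because $(1-x)(1+2x)^2-(1+x)^2=x(1-x-4x^2)\ge0$. Finally, $K_i^2x\ge y_i^2/M$ by Lemma~\ref{lem:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We take $C=8M$. By Lemma~\ref{lem:step} the $K_i$, and hence the $y_i$, are non-increasing. Summing that lemma gives
\[
i\,y_i^2\le\sum_{l=1}^{i}y_l^2\le MK_1^2<\frac{4M}{(1-k_1)^2},
\]
which proves the first bound.

For the second, note that the derivative of $\bigl(\frac{1+k}{1-k}\bigr)^2$ is at most $8/(1-k_1)^3$ on $[0,k_1]$. So Lemma~\ref{lem:step} gives $y_l-y_{l+1}\ge c\,y_l^2$, where $c=(1-k_1)^3/(8M)$. If $y_i>0$, then $1/y_{l+1}-1/y_l\ge c$ for all $l<i$. As $1/y_1>1>c$, we get $y_i<1/(ci)$.
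\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Assertions (1) and (2) hold by construction. The map $g_t$ is given by formula \eqref{eq:tent} below in terms of the solution $F_t$ of one Beltrami equation, and \eqref{eq:comp} expresses $\mu_{i+1}$ through $\mu_i$ and $g_t$. This proves (3).

We have just seen that $k_i$ decreases to $k_*$. By compactness, every subsequence of $(f_i)$ has a further subsequence converging uniformly to a q.c.h.\ $f_\infty$ with $k(f_\infty)\le k_*$ and $f_\infty(z_j)=w_j$. Far along this subsequence, $f_i^{-1}\circ f_\infty$ is close to the identity on a finite set of loops generating $\pi_1(R)$. It is then homotopic to the identity of $R$, and hence isotopic to it \cite{Eps}. So $f_\infty$ is admissible, and $f_\infty=f_*$ by uniqueness. Therefore the whole sequence converges to $f_*$.
\end{proof}

\subsection{Constructing the self-homeomorphisms $g_t$}\label{sec:repair}

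\begin{proof}[Proof of Lemma~\ref{lem:repair}]
For $j\le n-3$, consider the holomorphic function $u_j(t)=F_t(z_j)-z_j$. We have $u_j(0)=0$. By \eqref{eq:basis} and \eqref{eq:var}, $u_j'(0)$ is a multiple of $\int_R\alpha\phi_j=0$. For $|t|\le1/6$ we have $k(F_t)\le1/2$, so compactness gives $|u_j(t)|\le B$ with $B$ depending only on the punctures.\footnote{The function $t\mapsto F_t(z_j)$ omits $0$ and $1$ on $|t|<1/4$, so Schottky's theorem gives an explicit $B$ in terms of $\max_{j\le n-3}|z_j|$.} The Schwarz lemma for a double zero yields
\[
|u_j(t)|\le36B|t|^2\qquad(|t|\le1/6).
\]

Let $r$ be half the least distance between two finite punctures, and put $M=\max(6,\,108B/r)$. For $0\le t\le1/M$ define
\begin{equation}\label{eq:tent}
G_t(z)=z+\sum_{j=1}^{n-3}u_j(t)\,\max\left(0,\,1-\frac{|z-z_j|}{r}\right),
\qquad g_t=F_t^{-1}\circ G_t .
\end{equation}
The summands vanish outside disjoint open disks. Hence their sum is Lipschitz with constant $L=36Bt^2/r$, and $L\le Mt^2/3\le1/3$. So $G_t$ is a bi-Lipschitz homeomorphism of $\C$, equal to the identity near $\infty$, and
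\[
K(F_t\circ g_t)=K(G_t)\le\frac{1+L}{1-L}\le1+3L\le1+Mt^2 .
\]
The maps $G_t$ and $F_t$ agree at every puncture, including $0,1,\infty$, so $g_t$ fixes the punctures. It depends continuously on $t$, and $g_0$ is the identity. Thus $(g_s)_{0\le s\le t}$ is the required isotopy.
\end{proof}

\section{Discussions}\label{sec:disc}

\begin{enumerate}
\item For polygons the punctures are real, and $h$ preserves the upper half-plane and commutes with complex conjugation. Since $\PP(\mu)$ is unique and $t$ is real, $F_t$ and $G_t$ inherit this symmetry. So every iterate, and not only the limit, is a vertex-preserving map between the polygons.
\item Theorems \ref{thm:limit} and \ref{thm:rate} count exact steps of the continuous procedure, as do their counterparts in \cite{GGPT}. We make no claim about the discretization that is also studied there, or about bit complexity.
\end{enumerate}

\appendix
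\section{Appendix: An absolute constant}

We give a second construction of $g_t$, for which Lemma~\ref{lem:repair} holds with $M=100$ whatever the number and position of the punctures. The rest of Section~\ref{sec:proof} is unchanged, so $C=800$. The Schwarz lemma is now applied to a Schwarzian derivative instead of the positions of the punctures.

Let $\HH$ and $\LL$ be the upper and lower half-planes. We use two classical facts (\cite[Chapter VI]{Ahl}, \cite{AW}).
\begin{itemize}
\item \textbf{Kraus--Nehari.} The Schwarzian derivative $S$ of a univalent function on $\LL$ satisfies $(\im z)^2|S(z)|\le3/2$.
\item \textbf{Ahlfors--Weill.} Let $S$ be holomorphic on $\LL$ with $\sup\,(\im z)^2|S(z)|<1/2$. Put $\tau(z)=-2(\im z)^2S(\bar z)$ on $\HH$ and $\tau=0$ on $\LL$. Then $f^\tau$ has Schwarzian derivative $S$ on $\LL$.
\end{itemize}

Fix a universal covering $p:\HH\to R$, with deck group $\Gamma$; the same $p$ serves for all steps. For $\beta\in L^\infty(\C)$, let $\tilde\beta$ equal $(\beta\circ p)\,\overline{p'}/p'$ on $\HH$ and $0$ on $\LL$.

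\paragraph{The first equation.} For $|t|<1/4$ let $W_t=f^{\tilde\sigma_t}$, and let $S_t$ be its Schwarzian derivative on $\LL$. Fix $z\in\LL$. Then $S_t(z)$ is holomorphic in $t$ and vanishes at $t=0$. Differentiating \eqref{eq:var} three times in $z$ and changing variables gives
\[
\frac{d}{dt}\Big|_{t=0}S_t(z)=-\frac6\pi\int_\HH\frac{\tilde\alpha(\zeta)}{(\zeta-z)^4}=-\frac6\pi\int_R\alpha\,\Theta,
\qquad
\Theta(w)=\sum_{p(\zeta)=w}\frac{1}{(\zeta-z)^4\,p'(\zeta)^2}.
\]
Since $(\zeta-z)^{-4}$ is integrable on $\HH$, the series converges absolutely in $L^1(R)$, and hence locally uniformly. So $\Theta\in A(R)$, and the derivative is zero. The Kraus--Nehari bound and the Schwarz lemma now give
\[
(\im z)^2|S_t(z)|\le\tfrac32\,(4|t|)^2=24|t|^2 .
\]

\paragraph{The second equation.} For $|t|<1/7$ let $\tau_t$ be the Ahlfors--Weill coefficient of $S_t$. It is holomorphic in $t$, and $\nrm{\tau_t}\le48|t|^2<1$. Put $U_t=f^{\tau_t}$. The maps $U_t$ and $W_t$ have the same Schwarzian derivative on $\LL$ and both fix $0,1,\infty$, so they agree on the closure of $\LL$. In particular $W_t^{-1}\circ U_t$ maps $\HH$ onto itself.

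\paragraph{The map $g_t$.} Let $\gamma\in\Gamma$. Since $\tilde\sigma_t$ is a $\Gamma$-invariant Beltrami differential, $W_t\gamma W_t^{-1}$ is a M\"obius transformation. Hence $(S_t\circ\gamma)(\gamma')^2=S_t$. It follows that $\tau_t$ is $\Gamma$-invariant, so $U_t\gamma U_t^{-1}$ is also a M\"obius transformation. The two transformations agree on $W_t(\LL)$, so they are equal. Thus $W_t^{-1}\circ U_t$ commutes with $\Gamma$, and
\[
g_t\circ p=p\circ W_t^{-1}\circ U_t
\]
defines a q.c.h.\ $g_t$ of $R$, which extends across the punctures. It depends continuously on $t$ and $g_0$ is the identity, so it is isotopic to the identity relative to the punctures.

Finally, $F_t\circ p$ and $W_t$ have the same Beltrami coefficient on $\HH$, so $F_t\circ p\circ W_t^{-1}$ is locally conformal. From $F_t\circ g_t\circ p=(F_t\circ p\circ W_t^{-1})\circ U_t$ we get, for $0\le t\le1/100$,
\[
K(F_t\circ g_t)=K(U_t)\le\frac{1+48t^2}{1-48t^2}\le1+100t^2 .
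\]
Here $F_t$ appears only in the analysis. The step itself solves the two Beltrami equations for $W_t$ and $U_t$, so assertion (3) of Theorem~\ref{thm:limit} holds for this variant too. \qed

\end{document}
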